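\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\mc}{\mathcal}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\win}{\mathrm{win}}
\newcommand{\lose}{\mathrm{lose}}
\newcommand{\talk}{\mathsf{talk}}
\newcommand{\hold}{\mathsf{hold}}
\newcommand{\spl}{\mathsf{split}}
\newcommand{\gate}{\mathsf{gate}}

\title{On the uncomputability of the error exponent of variable-length codes over Markov channels with feedback and hidden state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Variable-length block coding with feedback is studied over finite-state Markov channels whose state is hidden from the receiver. For states observed at both ends, Como, Y\"uksel and Tatikonda proved that the reliability function has Burnashev's form $D(1-R/C)$, with a single-letter coefficient $D$. They asked for an extension to states observed at the transmitter only, or at neither end. We prove that no computable extension exists in either case. The zero-rate exponents of channels with rational transition probabilities are exactly the nonnegative left-computably-enumerable numbers. For every positive finite such number $D$, Chaitin's $\Omega$ for instance, there is a channel whose reliability function is exactly $D(1-R/C)$. This channel has an explicit capacity, strictly positive output probabilities, and an i.i.d.\ state sequence. Within the same class the reliability function can also fail to be linear.
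\end{abstract}

\section{Introduction}
Variable-length coding with feedback is one of the few settings in which the best error exponent is known at every rate. For a discrete memoryless channel (DMC) of capacity $C$, Burnashev \cite{Burnashev} proved that the reliability function is
\begin{equation}\label{EB}
E(R)=D\Big(1-\frac RC\Big),\qquad 0<R<C,
\end{equation}
where $D$ is the largest divergence between the output laws of two inputs. Yamamoto and Itoh \cite{YI} attained (\ref{EB}) by following a transmission phase with a confirmation phase. Berlin, Nakibo\u{g}lu, Rimoldi and Telatar \cite{Berlin} organized the converse around the same two phases.

Como, Y\"uksel and Tatikonda \cite{CYT} extended (\ref{EB}) to ergodic finite-state Markov channels (FSMCs) whose state is causally observed at both ends. There $D$ is the value of a finite Markov decision problem. The first open problem of \cite{CYT} is to treat a state observed only by the encoder, or by nobody. Anastasopoulos and Wu \cite{AW} gave upper and lower bounds for unifilar channels. Heidari, Anastasopoulos and Pradhan \cite{HAP} gave a multi-letter upper bound for general hidden states. These works leave open whether the reliability function of a well-mixing hidden-state channel can be evaluated.

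We show that it cannot, and we determine exactly which coefficients occur. A number in $[0,\infty]$ is \emph{left-computably-enumerable} (left-c.e.) if some algorithm lists the rationals smaller than it. Many such numbers are not computable, for example the halting probability $\Omega$ \cite{Chaitin}. We prove that $E(0^+)$ is left-c.e.\ for every FSMC with rational transition probabilities. Conversely, (\ref{EB}) holds with any prescribed left-c.e.\ $D\in(0,\infty)$ for a suitable rational FSMC, whether or not the encoder observes the state. The states of this channel are i.i.d., and each output depends on the current input and on two consecutive states. For a fixed input sequence, two groups of outputs separated by one time step are therefore independent.

Uncomputability is known for other channel parameters. Elkouss and P\'erez-Garc\'ia \cite{EPG} proved that the capacity of general rational finite-state channels cannot be approximated. They used the undecidability of the value of a probabilistic automaton \cite{CL,MHC}. For channels with computable real entries, negative results on capacity, feedback capacity and the fixed-length reliability function appear in \cite{BSP,GBSP,BD}. The obstruction for capacity disappears under mixing: for indecomposable channels it is squeezed between Gallager's finite-block bounds \cite[Sec.~4.6]{Gallager}. Ergodicity similarly restores approximability in blind stochastic control \cite{CLSZ}. Our channels are indecomposable and their capacity is explicit, yet their exponent is uncomputable. In form, our classification parallels that of entropies of multidimensional shifts by Hochman and Meyerovitch \cite{HM}.

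The mechanism is the following. To confirm a message, the receiver must rule out all state trajectories compatible with a wrong message. In our channel these fall into two families. The encoder can suppress one family quickly while suppressing the other more slowly. To exchange their roles it must take a gamble, and a loss erases the advantage accumulated so far. The odds of the gamble are the prediction of a hidden Markov source. Since the stages between gambles can be arbitrarily long, waiting for the best odds costs nothing. The exponent thus depends on a \emph{supremum} over all observation words, which mixing does not average out. This relies on the fact that a filter can keep long memory even when the underlying chain mixes, as in Kaijser's example \cite{Kaijser}.

Section \ref{sec:problem} states the problem and the main result. Section \ref{sec:channel} constructs the channels. Section \ref{sec:upper} proves the upper bound on their exponent. Section \ref{sec:scheme} gives a matching scheme and completes the classification. Section \ref{sec:example} presents a nonlinear example, and Section \ref{sec:concl} concludes. The proofs of the technical lemmas are in the appendices.

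\section{Statement of the problem and main result}\label{sec:problem}
\subsection{Finite-state Markov channels}
An FSMC consists of finite input, output and state sets $\mc X,\mc Y,\mc S$ and a stochastic kernel $P(s_+,y|s,x)$. The kernel is the law of $(S_{t+1},Y_t)$ given the past and $(S_t,X_t)=(s,x)$. The channel is \emph{rational} if all entries of $P$ are rational. Logarithms are natural. The channels that we construct have the following property.

\begin{assumption}\label{ass}
There is a strictly positive probability vector $\mu$ on $\mc S$ such that, for all $s,s_+,x,y$,
\[
\sum_{y'}P(s_+,y'|s,x)=\mu(s_+),\qquad \sum_{s'}P(s',y|s,x)>0 .
\]
\end{assumption}

The states $S_2,S_3,\ldots$ are then i.i.d.\ whatever the encoder does. Such a channel has no intersymbol interference in the sense of \cite{CYT}, satisfies the ergodicity assumption of that paper, and is indecomposable.

\subsection{Variable-length block-coding schemes}
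A message $W$ is uniform on a set of $M\ge2$ elements. The encoder may use private randomness. We consider two information patterns: $X_t$ depends either on $(W,Y_1^{t-1})$ or on $(W,Y_1^{t-1},S_1^t)$. In both, the receiver sees only the outputs. It stops at a stopping time $T$ of the output sequence and declares an estimate based on $Y_1^T$.

The error probability $p_e$ and the mean length $n$ are the maxima, over the initial state, of the probability of a wrong estimate and of $\E[T]$. The reliability function $E(R)$ is the supremum of $\limsup(-\log p_e)/n$ over sequences of schemes with
\[
n\to\infty,\qquad p_e\to0,\qquad \liminf\,(\log M)/n\ge R .
\]
It is $0$ if there is no such sequence. The capacity is the supremum of the rates for which such a sequence exists, and $E(0^+):=\sup_{R>0}E(R)$. Under Assumption \ref{ass}, drawing $S_1$ from $\mu$ gives the same function $E$, since one can discard the first channel use.

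\subsection{Main result}
\begin{theorem}\label{main}
\begin{enumerate}
\item For every rational FSMC and either information pattern, $E(0^+)\in[0,\infty]$ is left-c.e.
\item For every left-c.e.\ $D\in(0,\infty)$ there is a rational FSMC satisfying Assumption \ref{ass}, with a computable capacity $C>0$, such that under both information patterns
\[
E(R)=D\Big(1-\frac RC\Big),\qquad 0<R<C .
\]
The sets $\mc X,\mc Y,\mc S$ do not depend on $D$.
\end{enumerate}
\end{theorem}

The values $0$ and $\infty$ are attained by a useless and by a noiseless DMC. So the zero-rate exponents of rational FSMCs are exactly the left-c.e.\ numbers in $[0,\infty]$.

\begin{corollary}\label{cor}
Under either information pattern, the following hold among rational FSMCs satisfying Assumption \ref{ass}.
\begin{enumerate}
\item There is one channel for which $E(R)$ is not computable at any rational $R\in(0,C)$. No computable sequence of upper bounds converges to $E(R)$.
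\item For no constant $\Delta$ is there an algorithm that takes the kernel as input and returns $E(0^+)$ to within $\Delta$.
\end{enumerate}
\end{corollary}

This excludes every formula, single-letter or multi-letter, that can be evaluated to a prescribed accuracy.

\section{A family of channels with i.i.d.\ states}\label{sec:channel}
\subsection{A hidden Markov source with prescribed best odds}
Let $\mc H$ be a finite set whose elements are divided into \emph{good} and \emph{bad} ones. The \emph{odds} of a nonnegative row vector on $\mc H$ are its good mass divided by its bad mass.

\begin{lemma}\label{source}
Let $\rho\in(0,\infty)$ be left-c.e. There are finite sets $\mc H,\mc Z$, rational probability vectors $\nu,\nu'$ on $\mc H$ with $\nu'$ strictly positive, and nonnegative rational $\mc H\times\mc H$ matrices $\Lambda_z$, $z\in\mc Z$, with positive row sums, such that:
\begin{enumerate}
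\item[(a)] every row of $\sum_z\Lambda_z$ equals $\nu'$;
\item[(b)] if $\xi$ is a convex combination of $\nu$ and $\nu'$, then $\xi\Lambda_{z_1}\cdots\Lambda_{z_l}$ has odds at most $\rho$ for every word $z_1\cdots z_l$, $l\ge0$;
\item[(c)] there are numbers $\rho'$ arbitrarily close to $\rho$, each with a word such that $\xi\Lambda_{z_1}\cdots\Lambda_{z_l}$ has odds $\rho'$ for every probability vector $\xi$.
\end{enumerate}
The sets $\mc H,\mc Z$ do not depend on $\rho$. The other data can be computed from a program listing the rationals below $\rho$ and one rational $\rho_0\in(0,\rho)$.
\end{lemma}
\begin{proof}See Appendix \ref{appA}.\end{proof}

\subsection{The channel}
The parameters are $\rho$, a rational $\phi\in(0,1)$ and a small rational $\eps>0$. Put $K=\log(1/\eps)$ and $\eta=10^{-3}$. Throughout, $K$ exceeds a sufficiently large absolute constant, and $O(1)$ denotes a quantity bounded by an absolute constant.

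Let $\Sigma=\mathbb Z_2^2$. We call $j$ the \emph{label} of $\sigma=(j,i)$, and $\bar\sigma=(j,i+1)$ its \emph{twin}. The sets of data letters and of actions are
\[
\mc U=\Sigma\cup\{*,*'\},\qquad \mc A=\{\hold,\spl,\gate\}\cup\{\talk(v):v\in\mc U\}.
\]
For $\sigma\in\Sigma$, $a\in\mc A$ and $u\in\mc U$ define
\[
e(\sigma,a,u)=\begin{cases}
3&\text{if }a=\hold\text{ and }u=\sigma,\\
2&\text{if }a=\spl,\ u\in\Sigma,\text{ and }u,\sigma\text{ have different labels},\\
1&\text{otherwise.}\end{cases}
\]
Each pair $(\sigma,a)$ has a \emph{row} $V_{\sigma,a}$, which is a probability vector on $\mc U$. For $a=\talk(v)$ the row is $V_v$, with mass $1-5\eta$ on $v$ and $\eta$ on each other letter. For the other actions, $V_{\sigma,a}(u)=\eps^{e(\sigma,a,u)}$ for $u\in\Sigma$, and the remaining mass is shared equally by $*$ and $*'$. In all cases
\begin{equation}\label{rowlb}
V_{\sigma,a}(u)\ge\eta\,\eps^{e(\sigma,a,u)}\ge\lambda:=\eta\eps^3 .
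\end{equation}
Let $\mc V$ be the convex hull of the rows. Given an outcome $\omega\in\{\win,\lose\}$, an action moves $\sigma$ to a random $\tilde\sigma$ with the following law $Q(\tilde\sigma|\sigma,a,\omega)$:
\begin{center}
\begin{tabular}{ll}
$\hold$:&$\tilde\sigma=\sigma$;\\
$\spl$:&uniform on $\{\sigma,\bar\sigma\}$;\\
$\talk(v)$:&uniform on $\Sigma$;\\
$\gate$:&$\tilde\sigma=\bar\sigma$ if $\omega=\win$, uniform on $\Sigma$ if $\omega=\lose$.
\end{tabular}
\end{center}

The state set is $\mc S=\mc H\times\Sigma$. The input set is $\mc X=\mc A^\Sigma$, the set of maps from $\Sigma$ to $\mc A$. From state $(h,\sigma)$ and input $x$, one channel use proceeds as follows.
\begin{itemize}
\item With probability $1-\phi$ the step is \emph{idle}. A pair $(z,h_+)$ is drawn with probability $\Lambda_z(h,h_+)$, and $\tilde\sigma=\sigma$.
\item With probability $\phi$ the step is \emph{active}. The outcome is $\omega=\win$ with probability $0.995$ if $h$ is good and $0.99$ if $h$ is bad. With $a=x(\sigma)$, we then draw independently $u\sim V_{\sigma,a}$, $\tilde\sigma\sim Q(\cdot|\sigma,a,\omega)$ and $h_+\sim\nu$.
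\item Finally $\gamma$ is drawn uniformly from $\Sigma$, independently of everything else. The next state is $(h_+,\tilde\sigma+\gamma)$. The output is $(z,\gamma)$ in an idle step and $(\omega,u,\gamma)$ in an active one.
\end{itemize}
Assumption \ref{ass} holds, with $\mu$ the product of $\phi\nu+(1-\phi)\nu'$ and the uniform law on $\Sigma$.

The translation by $\gamma$ serves only to make the states i.i.d., and the terminals can undo it. Let $\Sigma$ act by translation on itself, on $\mc U$ (fixing $*,*'$), and on $\mc A$ (through the argument of $\talk$). The rows and the kernel $Q$ are invariant under this action. Both terminals know $\gamma_1+\dots+\gamma_{t-1}$, and they translate states, actions and data letters at time $t$ by this sum. \emph{From now on we use these coordinates}. In them $\sigma_{t+1}=\tilde\sigma_t$, and the $\gamma_t$ are just independent public randomness.

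\subsection{Capacity and coefficient}
Let $\sigma,\zeta\in\Sigma$ have different labels, and define
\[
d_1=D(V_\zeta\|V_{\sigma,\spl}),\qquad d_2=D(V_\zeta\|V_{\zeta,\hold}).
\]
These do not depend on the choice of $\sigma,\zeta$. Directly from the rows,
\[
d_1=1.994K+O(1),\qquad d_2=2.988K+O(1).
\]
Set
\begin{equation}\label{param}
p^*=\frac{0.99+0.995\rho}{1+\rho},\qquad \theta=\frac{p^*}{1+p^*},\qquad D_0=(1-\theta)d_1+\theta d_2 .
\end{equation}
Then $0.4974<\theta<0.5$ and $D_0\ge2.48K$. Let $C_0=\log6-H(V_v)=1.752\ldots$ be the capacity of the symmetric DMC with rows $V_v$. In Sections \ref{sec:upper} and \ref{sec:scheme} we prove that the channel has reliability function (\ref{EB}) with
\begin{equation}\label{CD}
C=\phi C_0,\qquad D=\phi D_0 .
\end{equation}

\begin{lemma}\label{indep}
Let $S_1\sim\mu$, and fix any encoder. Given $Y_1^{t-1}$, the variable $h_t$ is independent of $(W,\sigma_t)$, and its law has odds at most $\rho$. Consequently an idle step does not change the posterior law of $(W,\sigma)$. In an active step $\omega$ is independent of $(W,\sigma_t)$ given $Y_1^{t-1}$, and it equals $\win$ with probability at most $p^*$.
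\end{lemma}
\begin{proof}
We use induction on $t$. In an idle step $\sigma$ is unchanged, and $(z,h_+)$ depends on the past only through $h$. Independence is therefore preserved, and the law of $h$ is multiplied by $\Lambda_z$ and normalized. In an active step $h_+$ is drawn afresh from $\nu$. The bound on the odds is Lemma \ref{source}(b).
\end{proof}

\section{An upper bound on the achievable error exponent}\label{sec:upper}
In this section the encoder observes the state and $S_1\sim\mu$. The resulting bound covers both information patterns and the worst initial state. As in \cite{Berlin,CYT} we treat two phases separately, and as in \cite{NJW} we follow the posterior odds of the true message. The new difficulty is that the wrong messages carry an unbounded memory, namely the relative weights of their state trajectories. We account for it with a concave potential.

\subsection{A potential function}
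For $m\in[0,\infty)^\Sigma$ write $|m|$ for the total mass, $m[j]$ for the mass of label $j$, and $m_*=\min\{m[0],m[1]\}$. A \emph{configuration} $c$ is a triple $(\sigma,\bar\sigma,\zeta)$ or a pair $(\sigma,\zeta)$, where $\sigma$ and $\zeta$ have different labels. Its value is
\begin{align*}
\psi_{(\sigma,\bar\sigma,\zeta)}(m)&=(1-\theta)\log\Big(2\sqrt{m(\sigma)m(\bar\sigma)}\Big)+\theta\log m(\zeta),\\
\psi_{(\sigma,\zeta)}(m)&=\theta\log\max\{m(\sigma),m(\zeta)\}+(1-\theta)\log\min\{m(\sigma),m(\zeta)\}.
\end{align*}
Define
\[
\Psi(m)=\sup\sum_i w_i\,\psi_{c_i}(m_i),
\]
where the supremum is over finite probability vectors $(w_i)$, configurations $c_i$ and nonnegative vectors $m_i$ with $\sum_iw_im_i\le m$. The function $\Psi$ is concave and nondecreasing, and $\Psi(bm)=\log b+\Psi(m)$ for $b>0$. Moreover
\begin{equation}\label{sandwich}
\log(m_*/2)\le\Psi(m)\le\log|m| .
\end{equation}
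For the lower bound, use the pair formed by the heaviest element of each label. For the upper bound, note that $\psi_c(m)\le\log|m|$ and that the logarithm is concave.

An active step with input $x$, outcome $\omega$ and data letter $u$ acts on such vectors by the linear map
\[
(L_{x,\omega,u}m)(\tilde\sigma)=\sum_\sigma m(\sigma)\,V_{\sigma,x(\sigma)}(u)\,Q(\tilde\sigma|\sigma,x(\sigma),\omega).
\]
Call $x$ \emph{risky} for $c$ if $c$ is a triple and $x$ assigns $\gate$ to exactly one of its two twins.

\begin{lemma}\label{pure}
Let $\psi_c(m)>-\infty$ and $x\in\mc X$. There is $G\ge0$, depending only on $(m,c,x)$, such that for each $\omega$ and each $V\in\mc V$,
\begin{equation}\label{gain}
\sum_uV(u)\Big[\log V(u)+\psi_c(m)-\Psi(L_{x,\omega,u}m)\Big]\le D_0+\xi_x(\omega).
\end{equation}
Here $\xi_x=0$ if $x$ is not risky for $c$, and otherwise
\[
\xi_x(\win)=(1-2\theta)G-K/10,\qquad \xi_x(\lose)=-\theta G-K/10 .
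\]
\end{lemma}
\begin{proof}See Appendix \ref{appB}.\end{proof}

The number $G$ is the stake of the gamble, and (\ref{param}) makes the gamble fair at winning probability $p^*$. An encoder that sees $h_t$ can correlate its input with $\omega$. The next lemma shows that this does not help.

\begin{lemma}\label{mixed}
Let $(x,\omega)$ be a random pair with $0.99\le\P(\win|x)\le0.995$ and $\P(\win)\le p^*$. Put $\bar L_{\omega,u}=\sum_x\P(x|\omega)L_{x,\omega,u}$. For any $V_\win,V_\lose\in\mc V$ and any $m$ with $m_*>0$,
\[
\sum_\omega\P(\omega)\sum_uV_\omega(u)\,\Psi\Big(\frac{\bar L_{\omega,u}m}{V_\omega(u)}\Big)\ge\Psi(m)-D_0 .
\]
\end{lemma}
\begin{proof}See Appendix \ref{appB}.\end{proof}

\subsection{A bound for the confirmation phase}
Fix a scheme with $n<\infty$, and let $\mc G_t$ be the $\sigma$-field generated by $(W,Y_1^t)$. Define
\begin{align*}
\pi_t(w)&=\P(W=w|Y_1^t),\\
p_t^w(\sigma)&=\P(\sigma_{t+1}=\sigma|W=w,Y_1^t),\\
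m_t&=\frac1{\pi_t(W)}\sum_{w\ne W}\pi_t(w)\,p^w_t .
\end{align*}
Thus $|m_t|=(1-\pi_t(W))/\pi_t(W)$. If step $t$ is active, let $V_t^w\in\mc V$ be the law of its data letter $u_t$ given $W=w$, $Y_1^{t-1}$ and $\omega_t$.

Every action keeps the label with probability at least $1/2$. Hence (\ref{rowlb}) and Bayes' rule give
\begin{equation}\label{steps}
(m_t)_*\ge\frac\lambda2\,(m_{t-1})_*,\qquad |m_t|\le\frac{|m_{t-1}|}\lambda,\qquad (m_0)_*=\frac{M-1}2 .
\end{equation}

\begin{lemma}\label{second}
For every stopping time $\tau\le T$ of $(\mc G_t)$,
\[
(1-p_e)\log\frac1{p_e}\le D\,\E[T-\tau]-\E[\Psi(m_\tau)]+H(W|Y_1^T).
\]
\end{lemma}
\begin{proof}
We first show that $\Psi(m_t)+Dt$ is a submartingale. Condition on $W=w$ and $Y_1^{t-1}$. In an idle step $m_t=m_{t-1}$, by Lemma \ref{indep}.

For an active step, let $\chi$ indicate whether $h_t$ is good. Given $\chi$, draw an auxiliary map $x$, independently of $\omega$ and with independent coordinates. The coordinate $x(\sigma)$ has the law of the action $X_t(\sigma_t)$ given $W\ne w$, $\sigma_t=\sigma$, $\chi$ and $Y_1^{t-1}$.

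By Lemma \ref{indep}, $\chi$ is independent of $(W,\sigma_t)$. Also, $\omega$ depends on the past only through $\chi$. So the law of $x(\sigma)$ given $\omega$ is the law of the action given $W\ne w$, $\sigma_t=\sigma$ and $\omega$. Bayes' rule then gives
\[
m_t=\bar L_{\omega,u}\,m_{t-1}\big/V^w_t(u).
\]
The pair $(x,\omega)$ satisfies the hypotheses of Lemma \ref{mixed}. An active step has probability $\phi$, so the submartingale property follows.

By (\ref{sandwich}) and (\ref{steps}), $|\Psi(m_t)|$ grows at most linearly in $t$. As $\E[T]<\infty$, optional stopping applies and yields
\[
\E[-\log|m_T|]\le\E[-\Psi(m_T)]\le D\,\E[T-\tau]-\E[\Psi(m_\tau)].
\]
The left side equals $\E[-\log(1-\pi_T(W))]-H(W|Y_1^T)$. With $b=1-\max_w\pi_T(w)$, its first term is at least $\E[(1-b)\log(1/b)]$. The function $(1-b)\log(1/b)$ is convex and decreasing, and $\E[b]\le p_e$. Jensen's inequality completes the proof.
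\end{proof}

\subsection{A bound for the transmission phase}
The encoder might try to lower $\Psi$ while it is still transmitting the message. We show that this costs more information than it is worth. Define
\begin{align*}
I_t&=\sum_{s\le t,\ s\text{ active}}\log\big(6V_s^W(u_s)\big),\\
F_t&=-\log\big(4\,p_t^W[0]\,p_t^W[1]\big),\qquad B_t=\sum_{s=1}^t(F_s-F_{s-1})^+ .
\end{align*}
Since $F_0=0$, we have $0\le F_s\le B_t$ for $s\le t$. Both $I_t$ and $B_t$ have bounded increments.

\begin{lemma}\label{first}
The processes $I_t-Ct$ and $\frac DCI_t+B_t-Dt$ are $(\mc G_t)$-supermartingales.
\end{lemma}
\begin{proof}See Appendix \ref{appB}.\end{proof}

Let $\bar V_s=\sum_w\pi_{s-1}(w)V_s^w$, and let $Z_t$ be the product of $1/(6\bar V_s(u_s))$ over the active steps $s\le t$. Then $Z_t$ is a nonnegative martingale of mean one, and $M\pi_t(W)=e^{I_t}Z_t$. The maximal inequality $\P(\sup_tZ_t\ge e^b)\le e^{-b}$ gives $\E[\log Z_\tau]\le1$ for every $\tau\le T$. Therefore
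\begin{equation}\label{info}
\log M\le\E[I_\tau]+\E[-\log\pi_\tau(W)]+1 .
\end{equation}

\subsection{The Burnashev bound}
\begin{theorem}\label{converse}
There is a constant $c_1$, depending only on the channel, such that every scheme satisfies
\[
(1-p_e)\log\frac1{p_e}+\frac DC\log M\le Dn+\Big(1+\frac DC\Big)p_e\log M+c_1\log(n+2).
\]
In particular the capacity is at most $C$, and $E(R)\le D(1-R/C)$ for $0<R<C$.
\end{theorem}
\begin{proof}
Let $\hat W_t$ maximize $\pi_t(w)\,(p_t^w)_*$, with ties broken in a fixed order. It is a function of $Y_1^t$. Define
\[
\tau=\min\big\{T,\ \inf\{t\ge0:\hat W_t=W\}\big\}.
\]
If $\tau\ge1$, then $\hat W_{\tau-1}\ne W$. Keeping only the term $w=\hat W_{\tau-1}$ in $m_{\tau-1}$ gives
\[
(m_{\tau-1})_*\ge(p^W_{\tau-1})_*\ge\tfrac14e^{-F_{\tau-1}}\ge\tfrac14e^{-B_\tau}.
\]
By (\ref{sandwich}) and (\ref{steps}),
\begin{equation}\label{psitau}
-\Psi(m_\tau)\le B_\tau+\log(16/\lambda).
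\end{equation}
This also holds when $\tau=0$.

Either $\tau=T$ or $\hat W_\tau=W$. In both cases,
\[
-\log\pi_\tau(W)\le-\log\pi_T(W)+2\log(\tau+1)+\log\Big(1+\sum_{t\ge0}\frac{\mathbf 1\{\hat W_t=W\}}{(t+1)^2\pi_t(W)}\Big).
\]
For each $t$ we have $\E[\mathbf 1\{\hat W_t=W\}/\pi_t(W)]=1$. Jensen's inequality and (\ref{info}) now give
\begin{equation}\label{Itau}
\E[I_\tau]\ge\log M-H(W|Y_1^T)-2\log(n+1)-2 .
\end{equation}
By Lemma \ref{first},
\[
\E[B_\tau]\le D\,\E[\tau]-\frac DC\,\E[I_\tau].
\]
Insert this, (\ref{psitau}) and (\ref{Itau}) into Lemma \ref{second}. Fano's inequality $H(W|Y_1^T)\le\log2+p_e\log M$ then gives the claim.
\end{proof}

\section{An asymptotically optimal scheme}\label{sec:scheme}
\subsection{Epochs and tests}
This subsection applies to any FSMC, and follows \cite{YI}. An \emph{epoch} is a protocol that ends, at a stopping time of the outputs, with either a decision or a request to repeat. Suppose that for every message and initial state it has mean length at most $n_0$, repetition probability at most $\alpha_0<1$, and probability of a wrong decision at most $\beta_0$. Repeating it until a decision is made gives a scheme with
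\begin{equation}\label{epoch}
n\le\frac{n_0}{1-\alpha_0},\qquad p_e\le\frac{\beta_0}{1-\alpha_0}.
\end{equation}

A \emph{test} consists of a confirming encoder, a denying encoder, a stopping time, and a rule by which the receiver accepts or rejects. Let $\alpha$ be the rejection probability under confirmation, $\beta$ the acceptance probability under denial, and $N$ the mean duration under confirmation. Each is maximized over the initial state.

\begin{lemma}\label{twophase}
Suppose that every rate below $r$ is achieved by fixed-length codes of all large lengths, with error probability vanishing uniformly in the message and the initial state. Suppose also that along a sequence $k\to\infty$ there are tests with $N\le k$, mean duration $O(k)$ under denial, $\alpha\to0$ and $\beta\le e^{-k(d-o(1))}$. Then $E(R)\ge d(1-R/r)$ for $0<R<r$.
\end{lemma}
\begin{proof}
Take $R<r'<r$. An epoch begins with a code of rate $r'$ and length $\lceil kR/(r'-R)\rceil$. Through the feedback the encoder learns whether the tentative decision is right, and it confirms or denies accordingly. The receiver keeps the decision if the test accepts, and otherwise asks to repeat. Then $\alpha_0\to0$, $\beta_0\le\beta$ and $n_0\le(1+o(1))kr'/(r'-R)$. By (\ref{epoch}), the scheme has asymptotic rate at least $R$ and exponent at least $d(1-R/r')$. Let $r'\uparrow r$.
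\end{proof}

\subsection{A test for the confirmation phase}
\begin{proposition}\label{achieve}
For the channel of Section \ref{sec:channel}, encoders that do not observe the state achieve $E(R)\ge D(1-R/C)$ for $0<R<C$.
\end{proposition}
\begin{proof}
Under constant inputs $x\equiv\talk(v)$, the data letters form the output of a symmetric DMC with independent erasures. Its capacity is $\phi C_0=C$. This provides the codes required by Lemma \ref{twophase}.

For the test, fix a word as in Lemma \ref{source}(c). An active step that immediately follows this word of idle letters is won with a fixed conditional probability $p'$, whatever happened earlier. We can take $p'$ arbitrarily close to $p^*$.

The test has $\ell$ rounds, each with the four stages below. A prescribed input is repeated during idle steps, where it has no effect. The denying input assigns $\hold$ to every element of $\Sigma$ that is not mentioned. The confirming encoder sends $\talk(*)$ in stages 1 and 3.
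\begin{enumerate}
\item The denying input assigns $\gate$ to $(1,1)$. The stage ends with the first $\win$.
\item For $\ell$ active steps, the confirming encoder sends $\talk((1,0))$. The denying input assigns $\spl$ to both elements of label $0$.
\item Whenever the chosen word has just appeared within this stage, the denying input assigns $\gate$ to $(0,1)$. The stage ends with the first active step that immediately follows the word. The round is \emph{won} if that step has outcome $\win$.
\item This stage takes place only in a won round. For $\ell$ active steps, the confirming encoder sends $\talk((0,0))$. The denying input assigns $\spl$ to both elements of label $1$.
\end{enumerate}
The receiver accepts if at least $p'\ell-\ell^{3/4}$ rounds are won and every block of stage 2 or 4 is typical. A block is typical if the empirical law of its data letters is within $\ell^{-1/4}$, in each coordinate, of the row used by the confirming encoder.

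The schedule does not depend on the inputs. Stages 1 and 3 have mean durations bounded independently of $\ell$. Under either encoder the mean duration of the test is therefore $(1+p'+o(1))\ell^2/\phi$. Hoeffding's inequality gives $\alpha\to0$.

Under denial, condition on the schedule, the outcomes and the whole path $(\sigma_t)$. None of these depends on the data letters. The data letters are thus conditionally independent, with laws given by the rows. After stage 1 we have $\sigma\ne(1,1)$, which leaves two cases.
\begin{itemize}
\item The label is $1$. Then $\sigma=(1,0)$ holds throughout stage 2, and it splits in stage 4. The two blocks have divergences $d_2$ and $d_1$ from the confirming rows.
\item The label is $0$. Then $\sigma$ splits in stage 2. If the round is won, stage 3 brings it to $(0,0)$, where it holds throughout stage 4. The two divergences are $d_1$ and $d_2$.
\end{itemize}
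By the method of types \cite{CK}, a won round has typical blocks with probability at most $e^{-\ell(d_1+d_2-o(1))}$. For a lost round the bound is $e^{-\ell(d_1-o(1))}$. Hence
\[
\beta\le e^{-\ell^2(d_1+p'd_2-o(1))}.
\]
Lemma \ref{twophase} applies with $d=\phi(d_1+p'd_2)/(1+p')$. By (\ref{param}), this tends to $D$ as $p'\to p^*$.
\end{proof}

\subsection{Proof of the main result}
\begin{proof}[Proof of Part 2 of Theorem \ref{maintheo}]\let\qed\relax\end{proof}
\vspace{-2em}
Theorem \ref{converse} and Proposition \ref{achieve} prove (\ref{EB}) with the constants (\ref{CD}). It remains to choose the parameters. As $\rho$ ranges over $(0,\infty)$, $D_0$ increases through an open interval contained in $[2.48K,\infty)$. Given a left-c.e.\ target $D$, take $K>D$ and a rational $\phi\in(0,1)$ such that $D/\phi$ lies in this interval. Solving (\ref{param}) gives
\[
\theta=\frac{D/\phi-d_1}{d_2-d_1},\qquad p^*=\frac\theta{1-\theta},\qquad \rho=\frac{p^*-0.99}{0.995-p^*}.
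\]
These are increasing computable maps. So $\rho$ is left-c.e., and Lemma \ref{source} applies. \qed

\begin{proof}[Proof of Part 1 of Theorem \ref{main}]
Call a test \emph{finite} if its duration is bounded, its encoders randomize with rational probabilities, and $\alpha,\beta\le1/5$. For a rational channel the finite tests can be enumerated, and their rational parameters $\alpha,\beta,N$ can be computed. Put
\[
J=\frac{(1-\alpha)\log(1/\beta)-\log2}{N},
\]
with $J=\infty$ if $\beta=0$. It suffices to prove that $E(0^+)=\max\{0,\sup J\}$, where the supremum is over finite tests.

Fix a finite test. Padded to its maximal duration, it carries one bit with error probability at most $1/5$ given the past. Binary codes of positive rate and relative distance $0.45$ exist by the Gilbert--Varshamov bound. They provide the codes of Lemma \ref{twophase} for some $r>0$. Now repeat the test $j$ times, and accept if at least $(1-\alpha-\delta)j$ repetitions accept. The rejection probability under confirmation vanishes. The acceptance probability under denial is at most $2^j\beta^{(1-\alpha-\delta)j}$. Apply Lemma \ref{twophase} with $k=jN$, and let $\delta\to0$ and $R\to0$. This gives $E(0^+)\ge J$.

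Conversely, take a sequence of schemes with $n\to\infty$, $p_e\to0$ and positive asymptotic rate, so that $M\to\infty$. Some message $w_1$ has error probabilities whose sum over the initial states is at most $|\mc S|p_e$. Deny by sending $w_1$, confirm by sending a uniformly chosen other message, and accept if the estimate differs from $w_1$. Then
\[
\beta\le|\mc S|p_e,\qquad \alpha\le\frac{M}{M-1}\,p_e,\qquad N\le\frac M{M-1}\,n .
\]
Rejecting at a large horizon raises $\alpha$ arbitrarily little, and raises neither $\beta$ nor $N$. Each encoder is then a probability law on finitely many deterministic encoders. Replace it by a nearby rational law with the same support. This changes the three parameters arbitrarily little, and preserves $\beta=0$. We obtain finite tests with $\limsup J\ge\limsup(-\log p_e)/n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For Part 1, take $D=\Omega$. For rational $R\in(0,C)$ the factor $1-R/C$ is positive and computable. So $E(R)$ is left-c.e.\ and not computable, and it cannot also be approximated effectively from above.

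For Part 2, given a Turing machine, put $\rho=2$ if it halts and $\rho=1$ otherwise. The rationals below $\rho$ can be listed uniformly in the machine. The channel is therefore computable from the machine, with $\rho_0=\phi=1/2$. The two possible values of $D$ differ by a fixed positive multiple of $d_2-d_1$. For large $K$ this exceeds $2\Delta$, so the algorithm would solve the halting problem.
\end{proof}

\section{An example}\label{sec:example}
The linear shape of (\ref{EB}) can fail as well. The idea comes from the analysis of unknown DMCs by Tchamkerten and Telatar \cite{TT}. Take the channel of Section \ref{sec:channel} with one change: $\talk$ now leaves $\sigma$ unchanged. Assumption \ref{ass} still holds.

\begin{proposition}
Under both information patterns, the modified channel has capacity $C$ and satisfies
\[
E(R)>E(0^+)\Big(1-\frac RC\Big),\qquad \tfrac78C<R<C .
\]
\end{proposition}
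\begin{proof}
Lemmas \ref{indep}--\ref{second} use only two facts about the motion under $\talk$. It keeps $\sigma$ with probability at least $1/4$, and it keeps the label with probability at least $1/2$. These lemmas therefore remain valid. So do (\ref{info}) and the first claim of Lemma \ref{first}. Taking $\tau=T$ in (\ref{info}) gives $(1-p_e)\log M\le Cn+2$, so the capacity is at most $C$. Lemma \ref{second} with $\tau=0$ then gives $E(0^+)\le D$.

For a lower bound, fix $0<\kappa\le1/7$ and use the following epoch, during which $\sigma$ never moves.
\begin{enumerate}
\item For $\lceil\sqrt\ell\,\rceil$ active steps, use the input $\sigma\mapsto\talk(\sigma)$. Both terminals form from the outputs an estimate $\hat\sigma$ that is correct with probability tending to one. In the rest of the epoch, the input assigns $\hold$ to every element other than $\hat\sigma$.
\item For $\ell$ active steps, assign to $\hat\sigma$ the $\talk$ actions of a codeword. The code has asymptotically uniform composition, rate close to $C_0$ and vanishing maximal error probability on the symmetric DMC.
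\item For $\lceil\kappa\ell\rceil$ active steps, assign to $\hat\sigma$ the action $\talk(\hat\sigma)$ if the tentative decision is right, and $\hold$ otherwise.
\end{enumerate}
The receiver keeps its decision if at least half of the letters of stage 2 lie in $\Sigma$ and the block of stage 3 is typical for $V_{\hat\sigma}$. The repetition probability vanishes.

If $\hat\sigma=\sigma$, a wrong decision is kept with probability at most $e^{-\kappa\ell(d_2-o(1))}$. If $\hat\sigma\ne\sigma$, the first condition holds with probability at most $2^\ell(4\eps)^{\ell/2}$. This second bound is the smaller one, because $\kappa d_2\le3K/7$. The mean length is $(1+\kappa+o(1))\ell/\phi$. By (\ref{epoch}), every rate below $C/(1+\kappa)$ is achieved with exponent $\phi d_2\kappa/(1+\kappa)$. Hence the capacity is $C$, and $E(R)\ge\phi d_2(1-R/C)$ on the stated interval. Finally, $\phi d_2>D$.
\end{proof}

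\section{Conclusions}\label{sec:concl}
The characterization of \cite{CYT} has no computable counterpart once the receiver loses sight of the state. This remains true for i.i.d.\ states and positive output probabilities, and whether or not the encoder is informed. The reliability function need not be linear. When it is linear, its coefficient can be any positive left-c.e.\ number.

Our alphabets are fixed but very large. The joint kernel $P(s_+,y|s,x)$ also has zero entries, which the construction uses in an essential way. The results therefore leave room for computable formulas on subclasses, such as unifilar channels or strictly positive kernels. It would be interesting to decide which zero patterns allow an uncomputable exponent, and how few states suffice.

\appendix
\section{Proofs for Section \ref{sec:channel}}\label{appA}
\begin{proof}[Proof of Lemma \ref{source}]
We use the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat}. For every computably enumerable set of triples $(i,n_1,n_2)$ of positive integers, there is an integer polynomial $\Pi(i,n_1,\dots,n_r)$ with the following property: a triple is in the set if and only if $\Pi=0$ has a solution in positive integers $n_3,\dots,n_r$.

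Apply this to the set of triples such that program $i$ lists the rational $n_1/n_2$, and substitute the program for $\rho$. We obtain a polynomial $\Pi(\mathbf n)$, $\mathbf n=(n_1,\dots,n_r)$, whose degree and number of variables are bounded independently of $\rho$. With a device of Putnam \cite{Putnam},
\begin{equation}\label{sup}
\sup_{\mathbf n}\ \frac{n_1(1-\Pi(\mathbf n)^2)}{n_2}=\rho ,
\end{equation}
where $\mathbf n$ ranges over vectors of positive integers. Indeed, the ratio is $n_1/n_2$ when $\Pi(\mathbf n)=0$ and is nonpositive otherwise.

Let $\mc M$ be the set of monomials in $\mathbf n$ up to a fixed degree large enough to express $n_1(1-\Pi^2)$. Write $n_1(1-\Pi^2)=f-g$, where $f$ and $g$ have a positive integer coefficient on every element of $\mc M$.

We evaluate polynomials by products of matrices, as is standard for rational series \cite{SS}. Let $\mathrm{ev}(\mathbf n)$ be the row vector of values of the monomials, so that $\mathrm{ev}(1,\dots,1)=\mathbf 1$. By the binomial theorem, increasing $n_i$ by one multiplies $\mathrm{ev}(\mathbf n)$ by a nonnegative integer matrix with unit diagonal.

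Let $\mc H$ consist of a good copy of $\mc M$, a bad copy of $\mc M$, and one more bad element $\bot$. Let $\mc Z=\{1,\dots,r,\#,\circ,!\}$ and $\nu\propto(\rho_0\mathbf 1,\mathbf 1,0)$. We first define unnormalized matrices $N_z$ for $z\ne\,!$.
\begin{itemize}
\item For $1\le i\le r$, the matrix $N_i$ acts on each copy of $\mc M$ by increasing $n_i$.
\item The matrix $N_\#$ sends a good monomial to every good monomial with weight equal to its coefficient in $f$. It sends a good monomial to every bad monomial with weight equal to its coefficient in the polynomial $n_2$. It sends a bad monomial to every bad monomial with weight equal to its coefficient in $g$.
\item In these $r+1$ matrices, $\bot$ has only a self-loop, whose weight is an integer exceeding all other row sums.
\item Every row of $N_\circ$ equals $\nu$.
\end{itemize}
All row sums are positive, and
\begin{equation}\label{hash}
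\big(a\,\mathrm{ev}(\mathbf n),\,b\,\mathrm{ev}(\mathbf n),\,0\big)N_\#=\big(af(\mathbf n)\mathbf 1,\ (bg(\mathbf n)+an_2)\mathbf 1,\ 0\big).
\end{equation}
Choose a strictly positive rational $\nu'$ with $\nu'(\mc H\setminus\bot)\le\frac12\rho_0\nu'(\bot)$. Put $\Lambda_z=\delta N_z$ for $z\ne\,!$, and define $\Lambda_!$ by property (a). Take the rational $\delta>0$ so small that each row of $\Lambda_!$ is at least $\nu'/2$.

For (b), consider the two sets of nonnegative vectors
\begin{align*}
\mc K_1&=\{(a\,\mathrm{ev}(\mathbf n),b\,\mathrm{ev}(\mathbf n),0):\ 0\le a\le\rho b\},\\
\mc K_2&=\{\xi\ge0:\ \xi(\mc H\setminus\bot)\le\rho_0\,\xi(\bot)\}.
\end{align*}
The letter $\circ$ maps every nonnegative vector into $\mc K_1$, and $!$ maps every nonnegative vector into $\mc K_2$. The other letters preserve $\mc K_2$, by the choice of the self-loop. The letters $1,\dots,r$ preserve $\mc K_1$. So does $\#$, because (\ref{sup}) gives
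\[
af=ag+a(f-g)\le\rho(bg+an_2).
\]
Thus the convex cone generated by $\mc K_1\cup\mc K_2$ is invariant. It contains $\nu$ and $\nu'$, and its nonzero elements have odds at most $\rho$.

For (c), choose $\mathbf n$ such that $(f-g)/n_2$ is positive and close to $\rho$. Start with the letter $\circ$, which gives a multiple of $\nu$. Then repeat the block $1^{n_1-1}\cdots r^{n_r-1}\#$. By (\ref{hash}), each block maps the inverse odds $b/a$ to $(g/f)(b/a)+n_2/f$. Since $g<f$, the odds converge to $(f-g)/n_2$.
\end{proof}

\section{Proofs for Section \ref{sec:upper}}\label{appB}
\begin{proof}[Proof of Lemma \ref{pure}]
The left side of (\ref{gain}) is convex in $V$, so we may assume that $V$ is a row. Write $m'=L_{x,\omega,u}m$ and $e_\sigma=e(\sigma,x(\sigma),u)$. Call $x$ \emph{tight} if it assigns $\hold$ to one element of $c$ and $\spl$ to all elements of $c$ of the other label, where for a triple the holding element must be $\zeta$. In the case of a pair, name the holding element $\zeta$.

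\medskip\noindent\emph{Tight inputs.}
The two twins have the same row under $\spl$. Evaluating the triple $(\sigma,\bar\sigma,\zeta)$ at $m'$ gives
\[
\Psi(m')\ge\psi_c(m)+(1-\theta)\log V_{\sigma,\spl}(u)+\theta\log V_{\zeta,\hold}(u).
\]
For a triple this follows from $m(\sigma)+m(\bar\sigma)\ge2\sqrt{m(\sigma)m(\bar\sigma)}$. For a pair it follows from $\psi_c(m)\le(1-\theta)\log m(\sigma)+\theta\log m(\zeta)$, which holds because $\theta<1/2$. The left side of (\ref{gain}) is therefore at most
\[
(1-\theta)D(V\|V_{\sigma,\spl})+\theta D(V\|V_{\zeta,\hold}).
\]
For $V=V_\zeta$ this is exactly $D_0$. Any other row has $V(\zeta)\le\eta$. The weighted exponent $(1-\theta)e_\sigma+\theta e_\zeta$ is below $3$ at $u=\zeta$ and at most $2$ elsewhere. By (\ref{rowlb}), the expression is then at most $(2+\eta)K+O(1)\le D_0$.

\medskip
In the remaining cases we drop the term $\log V(u)\le0$ and bound $\psi_c(m)-\Psi(m')$ for each $u$. Every action other than a winning $\gate$ leaves its element in place with probability at least $1/4$. A winning $\gate$ moves it to its twin.

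\medskip\noindent\emph{Pairs, $x$ not tight.}
One of $e_\sigma,e_\zeta$ equals $1$. Indeed, they cannot both be $2$ or both be $3$, and the values $\{2,3\}$ require a tight input. Each element passes at least a quarter of its row-weighted mass to a single element of the same label. Using the pair of these two elements,
\[
\psi_c(m)-\Psi(m')\le\big(3(1-\theta)+\theta\big)K+O(1)\le2.01K+O(1)\le D_0 .
\]

\medskip\noindent\emph{Triples, $x$ not tight.}
We first claim that
\begin{equation}\label{slack}
(1-\theta)\frac{e_\sigma+e_{\bar\sigma}}2+\theta e_\zeta\le2.25 .
\end{equation}
If $u\in\Sigma$ has the label of $\zeta$, the exponents are at most $(2,2,3)$, and at least one of them drops to $1$. The left side is then at most $\frac32+\frac32\theta$. For any other $u$ we have $e_\sigma+e_{\bar\sigma}\le4$ and $e_\zeta\le2$, so it is at most $2$.

If $x$ is not risky, the twins either both stay in place with probability at least $1/4$, or exchange places. The element $\zeta$ stays or moves to its twin. The resulting triple gives $\psi_c(m)-\Psi(m')\le2.25K+O(1)\le D_0$.

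Now let $x$ be risky, and name the twins so that $\bar\sigma$ takes the $\gate$. Put
\[
G=\big(\log m(\bar\sigma)-\log m(\zeta)\big)^+ .
\]
Let $l_1,l_2,l_3$ be the logarithms of the masses of $\sigma,\bar\sigma,\zeta$ after multiplication by their row entries at $u$. Put $s=(l_1+l_2)/2$.

Suppose $\omega=\lose$. All three elements stay in place with probability at least $1/4$, and $\bar\sigma$ also moves to $\zeta$ with probability $1/4$. Since $e_{\bar\sigma}=1\le e_\zeta$,
\[
\log m'(\zeta)\ge\max\{l_2,l_3\}-O(1)\ge\log m(\zeta)+G-e_\zeta K-O(1).
\]
Using the same triple and (\ref{slack}),
\[
\psi_c(m)-\Psi(m')\le-\theta G+2.25K+O(1).
\]

Suppose $\omega=\win$. Then $\log m'(\sigma)\ge l-O(1)$, where $l=\max\{l_1,l_2\}$. Use the pair formed by $\sigma$ and the successor of $\zeta$:
\[
\Psi(m')\ge(1-\theta)l+\theta l_3-(1-2\theta)(l-l_3)^+-O(1).
\]
We have $(l-l_3)^+\le(l_2-l_3)^++2(l-s)$ and $1-\theta\ge2(1-2\theta)$. It follows that
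\[
\Psi(m')\ge(1-\theta)s+\theta l_3-(1-2\theta)(l_2-l_3)^+-O(1).
\]
By (\ref{rowlb}), $(l_2-l_3)^+\le G+3K+O(1)$. Also $3(1-2\theta)<0.02$. Together with (\ref{slack}), this gives
\[
\psi_c(m)-\Psi(m')\le(1-2\theta)G+2.27K+O(1).
\]
Finally $2.27K+O(1)\le D_0-K/10$, which proves (\ref{gain}) for both outcomes.
\end{proof}

\begin{proof}[Proof of Lemma \ref{mixed}]
If $\sum_iw_im_i\le m$, then $\Psi(\bar L_{\omega,u}m)\ge\sum_iw_i\Psi(\bar L_{\omega,u}m_i)$, by monotonicity and concavity. It therefore suffices to prove the inequality with $\Psi(m)$ replaced by a finite value $\psi_c(m)$.

Let $\mc R$ be the event that $x$ is risky for $c$, and put $q=\P(\mc R)$. For each $\omega$ define a probability vector on inputs by
\[
w_\omega(x)=\begin{cases}\P(x)&\text{if $x$ is risky},\\ (1-q)\,\P(x|\omega,\mc R^c)&\text{otherwise.}\end{cases}
\]
The weights of the risky inputs do not depend on $\omega$. By concavity and homogeneity,
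\[
\Psi(\bar L_{\omega,u}m)\ge\sum_xw_\omega(x)\Big[\Psi(L_{x,\omega,u}m)-\log\frac{w_\omega(x)}{\P(x|\omega)}\Big],
\]
where the sum is over inputs of positive probability.

For either $\omega$, any two of the numbers $\P(\omega|x)$ have ratio at most $2$. For risky $x$, the ratio inside the logarithm is therefore $\P(\omega)/\P(\omega|x)\le2$. For the other inputs it is
\[
\frac{\P(\omega)}{\P(\omega|\mc R^c)}=1-q+q\,\frac{\P(\omega|\mc R)}{\P(\omega|\mc R^c)}\le1+q .
\]
The logarithms thus cost at most $2q$ in total.

Apply Lemma \ref{pure} to each $x$ with $V=V_\omega$, and average over $\omega$. For risky $x$,
\[
\sum_\omega\P(\omega)\xi_x(\omega)=\big((1-\theta)\P(\win)-\theta\big)G-\frac K{10}\le-\frac K{10},
\]
because $\P(\win)\le p^*=\theta/(1-\theta)$. The left side of the claimed inequality is therefore at least
\[
\psi_c(m)-D_0-2q+qK/10\ge\psi_c(m)-D_0 .\qedhere
\]
\end{proof}

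\begin{proof}[Proof of Lemma \ref{first}]
Idle steps change neither $I_t$ nor $B_t$. Condition on $\mc G_{t-1}$, on step $t$ being active, and on $\omega_t$. Let $q$ be the conditional probability that the action is a $\talk$, and write $V=V^W_t$.

The divergence of a $\talk$ row from the uniform law is $C_0$. Every other row has entries at most $1/2$, so its divergence is at most $\log3\le\frac23C_0$. By convexity,
\begin{equation}\label{dI}
\E[I_t-I_{t-1}]\le C_0\Big(1-\frac{1-q}3\Big).
\end{equation}
This proves the first claim. For the second, we show that
\begin{equation}\label{dB}
\E[B_t-B_{t-1}]\le4000\,(1-q).
\end{equation}
Let $A_j=p^W_{t-1}[j]$ and $A_j'=p^W_t[j]$. Let $V^{(j)}$ be the mean row given label $j$, and let $\tilde V$ be the mean row given that the action is a $\talk$. Every action keeps the label with probability at least $1/2$, and a $\talk$ produces each label with probability $1/2$. Hence
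\[
A_j'\ge\frac{\max\{A_jV^{(j)}(u),\ q\tilde V(u)\}}{2V(u)},\qquad \tilde V(u)\ge\eta .
\]

If $q\ge1/2$, then $V(u)\le q\tilde V(u)+1-q$ gives
\[
(F_t-F_{t-1})^+\le F_t\le2\log\frac{V(u)}{q\tilde V(u)}\le\frac{4(1-q)}\eta ,
\]
which is (\ref{dB}).

If $q<1/2$, we use the bound $A_j/A_j'\le2V(u)/\max\{V^{(j)}(u),q\eta\}$. For $u\in\{*,*'\}$ it is at most $2/\eta$. For $u\in\Sigma$ we have $V(u)\le q+\eps$. If $q\ge\eps$, the bound is then at most $4/\eta$. If $q<\eps$, it is at most $4\eps^{-2}$, and the letters in $\Sigma$ have total probability at most $8\eps$. Therefore
\[
\E[(F_t-F_{t-1})^+]\le2\log(4/\eta)+16\eps\log(4\eps^{-2})\le20,
\]
and (\ref{dB}) holds again.

Since $D/C=D_0/C_0$, inequalities (\ref{dI}) and (\ref{dB}) bound the mean increment of $\frac DCI_t+B_t$ in an active step by
\[
D_0-(1-q)(D_0/3-4000)\le D_0 .
\]
An active step has probability $\phi$, and the second claim follows.
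\end{proof}

\end{document}
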